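\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Mink}{\mathbb M^{n+1}}
\newcommand{\Hyp}{\mathbb H^n}
\newcommand{\D}{\mathcal D}
\newcommand{\Teich}{\mathcal T_{Lor}(M)}
\newcommand{\E}[2]{\langle #1,#2\rangle}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\wT}{\widetilde T}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}

\begin{document}

\title{Flat Spacetimes with Compact Hyperbolic\\ Cauchy Surfaces: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We consider the flat spacetimes with a compact Cauchy surface whose holonomy
group $\Gamma_\tau$ is obtained by adding translation parts to the group
$\Gamma$ of a compact hyperbolic manifold $M=\Hyp/\Gamma$. The main theorem of
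Bonsante's paper \cite{Bon} says that each of them embeds in one of two models,
which are quotients of convex domains $\D^\pm_\tau$ of Minkowski space. It also
describes the cosmological time and the initial singularity of the models, and
states that they vary continuously with $\tau$. We give a short, elementary
proof of the whole theorem.

The case $n=2$ goes back to Mess \cite{Mess}, and its cosmological time was
studied by Benedetti and Guadagnini \cite{BG}. Bonsante follows Mess in using
the holonomy theorem to find an invariant convex hypersurface, and takes its
domain of dependence. He then needs an estimate producing null support planes,
a homological argument excluding a proper action on the boundary, a convex hull
argument for uniqueness, and a foliation theorem of Andersson. Continuity
requires a further series of estimates and a smoothing. Barbot \cite{Bar}
obtained the models independently, within a general classification carried out
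in the space of null hyperplanes. Later constructions rest on convex duality.
Barbot and Fillastre \cite{BF} and Nie and Seppi \cite{NS} encode the domains
by an equivariant continuous function on the sphere at infinity. Ablondi
\cite{Abl} extends the classification to all divisible cones, for spacetimes
with a locally uniformly convex Cauchy surface.

Our starting point is a direct definition. Let $A^+_\tau$ (resp.\ $A^-_\tau$)
be the set of points whose $\Gamma_\tau$-orbit is \emph{bounded below} (resp.\
\emph{above}) \emph{in time}, and let $\D_\tau^\pm$ be its interior. Invariance
and convexity are then evident, and convexity even holds jointly in the point
and in $\tau$. Two facts do most of the remaining work.
\begin{itemize}
\item Every invariant complete spacelike hypersurface, convex or not, lies in
$A_\tau^+$ or in $A_\tau^-$. Indeed, invariance under a single element already
forces it to miss a certain spacelike hyperplane.
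\item $A^+_\tau$ is the common causal future of the points of $A^-_\tau$.
\end{itemize}
Existence and uniqueness both come from these facts. In particular we need no
convex hypersurface to start from, no function at infinity and no theory of
regular domains.

The computation behind the first fact is known. It describes where a hyperbolic
isometry has achronal orbits, and is due to Charette, Drumm and Brill \cite{CDB}
for $n=2$ and to Barbot \cite{Bar}, who uses it in his classification, for all
$n$. Our discussion of the cosmological time is a condensed form of Bonsante's.
What appears to be new is the description of the domains by half-bounded orbits
and the reduction of the theorem to the two facts above.

The theorem is stated in section \ref{prelim} and proved in sections
\ref{construction}--\ref{family}. No result of the papers just mentioned is
assumed.

\section{Preliminaries and Statement of the Theorem}\label{prelim}

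\paragraph{Spacetimes.}
Spacetimes are connected and time-oriented, and isometric maps between them
preserve the time-orientation. Causal curves are future directed, and spacelike
hypersurfaces are at least $\mathrm C^1$. A \textbf{Cauchy surface} is a
hypersurface met exactly once by each inextendible causal curve. A spacetime is
globally hyperbolic if and only if it has a spacelike Cauchy surface
\cite{BS}. A \emph{Cauchy embedding} is an isometric embedding which carries
some spacelike Cauchy surface onto a Cauchy surface. A globally hyperbolic flat
spacetime is \emph{maximal} if all its Cauchy embeddings into flat spacetimes
are onto. It is \emph{future complete} if its causal geodesics are defined for
all positive times.

The \textbf{cosmological time} of a point is the supremum of the lengths of the
causal curves ending there. This function is called \emph{canonical} if it is
finite, increases strictly along causal curves, and tends to $0$ at the past
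end of each inextendible one.

\begin{lemma}\label{flow}
Let $S$ be a spacelike Cauchy surface of $Y$. The flow of any smooth complete
future timelike vector field gives a diffeomorphism $\R\times S\to Y$, as
regular as $S$. Such fields exist. In particular any two spacelike Cauchy
surfaces are $\mathrm C^1$-diffeomorphic.
\end{lemma}
\begin{proof}
The flow lines are inextendible and transverse to $S$, so the map is a
bijective local diffeomorphism. A future timelike field is obtained from a
partition of unity, and becomes complete when normalized with respect to a
complete Riemannian metric. Projection along its flow identifies any two
spacelike Cauchy surfaces.
\end{proof}

Under a covering of spacetimes, lifting and projecting causal curves preserves
length and inextendibility. So cosmological times correspond, and a
hypersurface is a Cauchy surface exactly when its preimage is.

\paragraph{Minkowski space.}
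Let $\Mink$, $n\geq2$, be $\R^{n+1}$ with coordinates $x_0,\dots,x_n$ and the
form $\E vw=-v_0w_0+v_1w_1+\dots+v_nw_n$. Put $e=(1,0,\dots,0)$ and write
$\|\cdot\|$ for the Euclidean norm. Let $C$ be the closed future cone and
$C^\circ$ its interior, so that $\mathrm I^\pm(X)=X\pm C^\circ$. For $v\in C$
put $|v|=\sqrt{-\E vv}$. A causal curve from $a$ to $p$ has length at most
$|p-a|$. We shall use three elementary properties of the cone:
\begin{gather}
 -\E vw\geq|v|\,|w|\qquad\text{for } v,w\in C;\label{cs}\\
 \inf\{-\E vu:\ v\in C,\ \|v\|=1\}>0\qquad\text{for } u\in C^\circ;\label{coercive}\\
 w\in C\iff \E wv\leq0\ \text{ for every null } v\in C.\label{dual}
\end{gather}

\paragraph{Hyperbolic space.}
Let $\Hyp=\{x\in C:|x|=1\}$, let $\Gamma\subset\mathrm{SO}^+(n,1)$ be a
torsion-free cocompact discrete subgroup, and put $M=\Hyp/\Gamma$. Every
nontrivial element of $\Gamma$ is hyperbolic. \emph{Fix one of them, $g$.} We
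choose the orthonormal coordinates so that $g$ multiplies $x_0\pm x_1$ by
$\lambda^{\pm1}$, with $\lambda>1$, and acts orthogonally on
$z=(x_2,\dots,x_n)$.

Since $M$ is compact, $\Gamma e$ accumulates at every point of $\partial\Hyp$.
In other words, for each null vector $v$ with $x_0(v)=1$ there are
$\gamma_k\in\Gamma$ such that
\begin{equation}\label{limitset}
 x_0(\gamma_ke)\to+\infty,\qquad \gamma_ke/x_0(\gamma_ke)\to v.
\end{equation}

\paragraph{Geometric structures.}
Let $Z^1$ be the space of cocycles, that is, of maps $\tau:\Gamma\to\R^{n+1}$
with $\tau_{\alpha\beta}=\tau_\alpha+\alpha\tau_\beta$. It has finite dimension
because $\Gamma$ is finitely generated. A cocycle defines a representation
$\rho_\tau:\gamma\mapsto\gamma_\tau$, where $\gamma_\tau p=\gamma p+\tau_\gamma$,
with image $\Gamma_\tau$. Two cocycles have the same class in
$\mathrm H^1(\Gamma,\R^{n+1})$ when their representations are conjugate by a
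translation.

Give the set of globally hyperbolic flat spacetime structures on
$\R\times M\cong\R_+\times M$ the topology of $\mathrm C^\infty$-convergence on
compact sets. Its quotient by the diffeomorphisms homotopic to the identity is
the \emph{Teichm\"uller space} $\Teich$. A spacelike Cauchy surface $S$ of such
a structure is compact, since lemma \ref{flow} gives
$\mathrm H_n(S;\mathbb Z/2)\neq0$.

\paragraph{Main result.}
The following is theorem 2.4 in the arXiv version of \cite{Bon}. By a
\emph{spacelike arc} we mean a Lipschitz arc whose velocity is spacelike almost
everywhere.

\begin{teo}[Bonsante]\label{main}
For each $[\tau]\in\mathrm H^1(\Gamma,\R^{n+1})$, exactly one point of $\Teich$
is represented by a maximal globally hyperbolic future complete spacetime
$Y_\tau$ with holonomy $\rho_\tau$. Moreover:
\begin{enumerate}
\item The developing map with holonomy $\rho_\tau$ is an isometry onto a proper
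convex domain $\D_\tau\subset\Mink$, and $\mathrm I^+(\D_\tau)=\D_\tau$.
\item $\Gamma_\tau$ acts freely and properly discontinuously on $\D_\tau$, with
quotient $Y_\tau$.
\item The cosmological time $\wT:\D_\tau\to\R_+$ is canonical and is a
$\mathrm C^1$-submersion. In any orthonormal coordinates, each level surface
$\widetilde S_a$ is the graph of a proper convex $\mathrm C^1$-function on
$\{x_0=0\}$.
\item $\wT$ is invariant and descends to the canonical cosmological time
$T:Y_\tau\to\R_+$. This is a proper $\mathrm C^1$-submersion, and its level
surfaces $S_a$ are $\mathrm C^1$-diffeomorphic to $M$.
\item For $p\in\D_\tau$, exactly one point
$r(p)\in\mathrm I^-(p)\cap\partial\D_\tau$ satisfies $\wT(p)=|p-r(p)|$. The map
$r$ is continuous and equivariant. Its image $\Sigma_\tau$, the
\textbf{singularity in the past}, is invariant, contractible and connected by
spacelike arcs.
\item The map $[\tau]\mapsto[Y_\tau]$ is a continuous section of the holonomy
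map.
\end{enumerate}
Exchanging future and past gives the same statements for a spacetime $Y^-_\tau$
and a domain $\D^-_\tau$. Finally, a flat spacetime with a compact spacelike
Cauchy surface and holonomy group $\Gamma_\tau$ is diffeomorphic to
$\R_+\times M$, and admits an isometric embedding into $Y_\tau$ or $Y^-_\tau$.
\end{teo}

\section{Construction of the Domains}\label{construction}

\begin{defi}
For $\tau\in Z^1$ put
\[
 A^+_\tau=\Big\{p:\ \inf_{\gamma\in\Gamma}x_0(\gamma_\tau p)>-\infty\Big\},\qquad
 A^-_\tau=\Big\{p:\ \sup_{\gamma\in\Gamma}x_0(\gamma_\tau p)<+\infty\Big\}.
\]
Let $\D^\pm_\tau$ be the interior of $A^\pm_\tau$, and write
$\D_\tau=\D^+_\tau$.
\end{defi}

These sets are convex and $\Gamma_\tau$-invariant, and
$A^\pm_\tau\pm C=A^\pm_\tau$. Hence $\D^\pm_\tau=A^\pm_\tau\pm C^\circ$. Also
$A^-_\tau=-A^+_{-\tau}$, so the map $p\mapsto-p$ turns each statement about the
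future domains into the corresponding one about the past domains.

An \textbf{entire spacelike graph} is a set $\{x_0=\varphi(x_1,\dots,x_n)\}$,
where $\varphi$ is $\mathrm C^1$ on $\R^n$ and $\|\mathrm d\varphi\|<1$ at each
point. The difference of two distinct points of such a graph is spacelike. The
first lemma is classical (see \cite{Mess,Bon}).

\begin{lemma}\label{graph}
If a $\mathrm C^1$-immersion of a connected $n$-manifold $S$ into $\Mink$
induces a complete Riemannian metric, it is an embedding onto an entire
spacelike graph.
\end{lemma}
\begin{proof}
The projection $S\to\{x_0=0\}$ does not shorten tangent vectors. So it is a
local diffeomorphism and the pull-back of the Euclidean metric is complete. It
is therefore a covering of $\R^n$, hence a diffeomorphism.
\end{proof}

The isometry $g_\tau$ acts separately on $(x_0,x_1)$ and on $z$. On the first
factor its linear part has eigenvalues $\lambda^{\pm1}\neq1$. So it has there a
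unique fixed point $(b_0(\tau),b_1(\tau))$, which depends linearly on $\tau$.
The next lemma is the key step.

\begin{lemma}\label{barrier}
A $g_\tau$-invariant entire spacelike graph $S$ does not meet the hyperplane
$P_\tau=\{x_0=b_0(\tau)\}$.
\end{lemma}
\begin{proof}
Put $y_i=x_i-b_i(\tau)$ for $i=0,1$. Then $g_\tau$ multiplies $y_0\pm y_1$ by
$\lambda^{\pm1}$. On $z$ it acts by a Euclidean isometry, whose $k$-th power
moves a given point by $O(k)$. For $p=(y_0,y_1,z)\in S$ we get
\[
 0\leq\E{g_\tau^kp-p}{g_\tau^kp-p}
   =(\lambda^k+\lambda^{-k}-2)(y_0^2-y_1^2)+O(k^2).
\]
Letting $k\to\infty$ shows that $|y_0|\geq|y_1|$ on $S$. A point of
$S\cap P_\tau$ would thus have the form $(0,0,z)$. Since $S$ is spacelike, its
point over $(1,z)$ would then satisfy $|y_0|<1=|y_1|$, a contradiction.
\end{proof}

\begin{cor}\label{dichotomy}
A $\Gamma_\tau$-invariant entire spacelike graph lies either above $P_\tau$ and
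in $A^+_\tau$, or below $P_\tau$ and in $A^-_\tau$.
\end{cor}
\begin{proof}
It is connected and contains the orbit of each of its points.
\end{proof}

Now we show that both cases occur. The construction is a variant of Mess'
rescaling argument; compare the equivariant support functions of \cite{BF}.

\begin{prop}\label{surfaces}
Let $U\subset Z^1$ be open and bounded. There are smooth maps
$G^\pm:U\times\Hyp\to\Mink$ such that each $G^\pm_\tau=G^\pm(\tau,\cdot)$ is a
$\rho_\tau$-equivariant embedding onto an entire spacelike graph contained in
$\D^\pm_\tau$. In particular $\D^\pm_\tau\neq\varnothing$ for every $\tau$.
\end{prop}
\begin{proof}
Take $\chi\in\mathrm C^\infty_c(\Hyp)$ with $\sum_\gamma\chi(\gamma^{-1}x)=1$
for all $x$. For $s\in\R$ put
\[
 G_{\tau,s}(x)=sx+\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\,\tau_\gamma .
\]
The cocycle identity gives $G_{\tau,s}\circ\gamma=\gamma_\tau\circ G_{\tau,s}$,
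so the form induced by $G_{\tau,s}$ descends to the compact manifold $M$.
Divided by $s^2$, it tends to the hyperbolic metric as $|s|\to\infty$,
uniformly on $U\times M$. So we can fix $s>0$ such that, for all $\tau\in U$,
both maps $G_{\tau,\pm s}$ induce complete Riemannian metrics, the point
$G_{\tau,s}(e)$ is above $P_\tau$, and $G_{\tau,-s}(e)$ is below it, and such
that the same holds for $s+1$.

By lemma \ref{graph} these four maps are embeddings onto entire spacelike
graphs, and by corollary \ref{dichotomy} we have
$G_{\tau,\pm s}(\Hyp)\subset A^\pm_\tau$. Take
$G^\pm_\tau=G_{\tau,\pm(s+1)}$. Then
$G^\pm_\tau(x)=G_{\tau,\pm s}(x)\pm x\in A^\pm_\tau\pm C^\circ=\D^\pm_\tau$.
\end{proof}

\begin{prop}\label{cut}
We have
\[
 A^+_\tau=\bigcap_{q\in A^-_\tau}(q+C).
\]
In particular $A^+_\tau$ is closed and is contained in a translate of $C$.
\end{prop}
\begin{proof}
Let $p\in A^+_\tau$ and $q\in A^-_\tau$. The numbers
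\[
 \E{p-q}{\gamma e}=x_0(\gamma_\tau^{-1}q)-x_0(\gamma_\tau^{-1}p),
 \qquad\gamma\in\Gamma,
\]
are bounded above. By (\ref{limitset}), $\E{p-q}v\leq0$ for every null
$v\in C$, and by (\ref{dual}), $p-q\in C$.

Conversely, let $p$ lie in the intersection and fix $q\in A^-_\tau$. For every
$\gamma$ we have $p\in\gamma_\tau^{-1}q+C$. Hence $\gamma_\tau p\in q+C$ and
$x_0(\gamma_\tau p)\geq x_0(q)$.
\end{proof}

Thus $\D_\tau$ is a proper convex domain with closure $A^+_\tau$, and
$\D_\tau=\D_\tau+C=\mathrm I^+(\D_\tau)$.

\section{The Cosmological Time and the Singularity}\label{time}

In this section $\tau$ is fixed, and we write $A=A^+_\tau$ and $\D=\D_\tau$.
For $p\in A$ put
\[
 \wT(p)=\max\{|p-a|:\ a\in A\cap(p-C)\}.
\]
By proposition \ref{cut} the sets $A\cap(p-C)$ are compact, and they are
uniformly bounded when $p$ is bounded. So the maximum exists and $\wT$ is upper
semicontinuous. It is positive exactly on $A+C^\circ=\D$. Hence
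\emph{$\wT$ tends to $0$ at each point of $\partial\D$}.

On $\D$ this function is the cosmological time. Indeed, a causal curve of $\D$
from $a$ to $p$ has length at most $|p-a|\leq\wT(p)$; and if $a$ realizes the
maximum, the segment $(a,p]$ lies in $\D$ and has length $\wT(p)$. The
two-sided comparison in the next proof is taken from \cite{Bon}.

\begin{prop}\label{regular}
On $\D$ the function $\wT$ is a concave $\mathrm C^1$-submersion. The maximum
is attained at a single point $r(p)$, which lies in $\partial\D$. The maps $r$
and $N(p)=(p-r(p))/\wT(p)\in\Hyp$ are continuous, and
\begin{equation}\label{support}
 \mathrm d\wT_p=-\E{\cdot}{N(p)},\qquad
 \E{a-r(p)}{N(p)}\leq0\quad\text{for all }a\in A.
\end{equation}
\end{prop}
\begin{proof}
Let $r$ be any maximizer for $p\in\D$ and put $N=(p-r)/\wT(p)$. For $a\in A$
the segment $[r,a]$ lies in $A$, so the derivative of $|p-r-t(a-r)|$ at $t=0$
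is not positive. This derivative is $\E{a-r}N$. We get the inequality in
(\ref{support}), and with it $r\in\partial\D$.

For $p'\in\D$ and $a\in A\cap(p'-C)$, this inequality and (\ref{cs}) give
$|p'-a|\leq-\E{p'-a}N\leq-\E{p'-r}N$. Hence
\[
 |p'-r|\leq\wT(p')\leq-\E{p'-r}N,
\]
the first inequality for $p'$ near $p$ and the second on all of $\D$. The two
bounds have the same value and the same differential at $p$. So $\wT$ is
differentiable at $p$, with differential $-\E\cdot N$. This determines $N$, and
hence $r=p-\wT(p)N$. The upper bounds show that $\wT$ is an infimum of affine
functions, so it is concave. A differentiable concave function on an open
convex set is $\mathrm C^1$ \cite[Corollary 25.5.1]{Roc}. Therefore $N$ and $r$
are continuous.
\end{proof}

\begin{prop}\label{cauchy}
Along each inextendible causal curve of $\D$, the function $\wT$ increases
strictly from $0$ to $+\infty$. So it is canonical, and its level surfaces
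$\widetilde S_a$ are spacelike Cauchy surfaces. In any orthonormal coordinates
they are graphs of proper convex $\mathrm C^1$-functions on $\R^n$.
\end{prop}
\begin{proof}
By (\ref{support}) and (\ref{coercive}), $\wT$ increases strictly on causal
curves and its level surfaces are spacelike. Let $c:(\alpha,\beta)\to\D$ be an
inextendible causal curve. Parametrize it by $x_0$, so that it is Lipschitz.
Since $x_0$ is bounded below on $\D$, the number $\alpha$ is finite and $c$ has
a limit at $\alpha$. This limit lies in $\partial\D$, so $\wT(c(t))\to0$. If
$\beta$ were finite, $c$ would have a limit in $\D+C=\D$. Thus
$\beta=+\infty$. For $p=c(t_0)$ and $t>t_0$ we have
\[
 \wT(c(t))^2\geq|c(t)-r(p)|^2\geq-2\E{c(t)-p}{p-r(p)},
\]
which tends to $+\infty$ by (\ref{coercive}).

In any orthonormal coordinates, each vertical line meets $\D$ in an
inextendible causal curve. So $\widetilde S_a$ is the graph of a function on
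$\R^n$, which is $\mathrm C^1$ by the implicit function theorem. Its epigraph
$\{\wT\geq a\}$ is convex and lies in a translate of $C$. Hence the function is
convex and proper.
\end{proof}

\begin{cor}\label{cocompact}
A $\Gamma_\tau$-invariant entire spacelike graph $S\subset\D$ with compact
quotient is a Cauchy surface of $\D$.
\end{cor}
\begin{proof}
The invariant function $\wT$ has a positive minimum and a finite maximum on
$S$. It increases on vertical lines, so points of $\D$ with small time lie
below $S$ and points with large time lie above $S$. Each inextendible causal
curve therefore meets $S$. It does so only once, because the chords of $S$ are
spacelike.
\end{proof}

Now we pass to the quotient. Since $A$ is invariant and $r(p)$ is unique, we
have $r\circ\gamma_\tau=\gamma_\tau\circ r$ and
$N\circ\gamma_\tau=\gamma\circ N$. The action of $\Gamma$ on $\Hyp$ is free and
properly discontinuous, and $N$ is continuous, so the same is true of the
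action of $\Gamma_\tau$ on $\D$. Define
\[
 Y_\tau=\D_\tau/\Gamma_\tau,\qquad Y^-_\tau=\D^-_\tau/\Gamma_\tau .
\]
The spacetime $Y_\tau$ is future complete because $\D+C=\D$. By proposition
\ref{surfaces} and corollary \ref{cocompact}, the map $G^+_\tau$ identifies $M$
with a smooth spacelike Cauchy surface of $Y_\tau$. Lemma \ref{flow} then gives
a smooth identification $Y_\tau\cong\R\times M$, for which the holonomy is
$\rho_\tau$.

The function $\wT$ descends to the canonical cosmological time $T$ of $Y_\tau$.
It maps each flow line onto $\R_+$ with positive derivative. So $T$ and the
projection to $M$ together give a $\mathrm C^1$-diffeomorphism
$Y_\tau\to\R_+\times M$. In particular $T$ is proper and each $S_a$ is
$\mathrm C^1$-diffeomorphic to $M$.

The next proposition completes the proof that $Y_\tau$ has properties 1--5.

\begin{prop}
The invariant set $\Sigma_\tau=r(\D)$ is contractible and connected by
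spacelike arcs.
\end{prop}
\begin{proof}
Extend $r$ to $\D\cup\Sigma_\tau$ by the identity on $\Sigma_\tau$. For
$s\in\Sigma_\tau$ we have $A\cap(s-C)=\{s\}$, by (\ref{support}) and
(\ref{coercive}). If $p_k\to s$, the points $r(p_k)\in A\cap(p_k-C)$ are
bounded and can accumulate only in this set. So the extension is continuous.
For any $p_0\in\D$, the homotopy $(t,s)\mapsto r((1-t)s+tp_0)$ contracts
$\Sigma_\tau$.

Let $K\subset\D$ be a compact segment. For $p,p'\in K$ put $\delta=r(p')-r(p)$.
By (\ref{support}),
\[
 \E\delta{N(p)}\leq0\leq\E\delta{N(p')}.
\]
So $\delta$ is orthogonal to a vector in the convex hull of $N(K)$, which is a
compact subset of $C^\circ$. Hence $\E\delta\delta\geq\kappa\|\delta\|^2$,
where $\kappa>0$ depends only on $K$. Since
$p'-p=\delta+\wT(p')N(p')-\wT(p)N(p)$, the same two inequalities give
\[
 \kappa\|\delta\|^2\leq\E\delta\delta\leq\E\delta{p'-p}\leq\|\delta\|\,\|p'-p\|.
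\]
Thus $r|_K$ is a Lipschitz path with uniformly spacelike chords. Take a
Euclidean shortest path between its endpoints inside the compact set $r(K)$,
parametrized by arc length. This is a Lipschitz arc $c$ with
$\E{\dot c}{\dot c}\geq\kappa$ almost everywhere. As $\D$ is convex, any two
points of $\Sigma_\tau$ can be joined in this way.
\end{proof}

\section{Uniqueness of the Maximal Spacetimes}\label{uniqueness}

\begin{teo}\label{embedding}
Let $Y$ be a flat spacetime with a compact spacelike Cauchy surface $S$, and
let $\dev:\widetilde Y\to\Mink$ be a developing map whose holonomy has image
$\Gamma_\tau$. Then $\dev$ is injective, takes values in $\D_\tau$ or in
$\D^-_\tau$, and induces a Cauchy embedding of $Y$ into $Y_\tau$ or $Y^-_\tau$.
Moreover $Y$ is diffeomorphic to $\R\times M$.
\end{teo}
\begin{proof}
The preimage $\widetilde S$ of $S$ is a Cauchy surface of $\widetilde Y$. It is
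connected by lemma \ref{flow}, and complete because $S$ is compact. By lemma
\ref{graph}, $\dev$ embeds it as a $\Gamma_\tau$-invariant entire spacelike
graph $F$. By corollary \ref{dichotomy} and symmetry we may suppose that
$F\subset A^+_\tau$.

A nonzero vector $v\in C$ pulls back under $\dev$ to a vector field on
$\widetilde Y$. Its maximal integral curve through a point $y$ develops to
$t\mapsto\dev(y)+tv$. This curve is causal and inextendible, so it meets
$\widetilde S$. We use this remark twice.

\emph{Take $v$ null.} The point $p=\dev(y)$ satisfies $p+tv\in F$ for some
$t\in\R$. By proposition \ref{cut},
\[
 \E{p-q}v=\E{p+tv-q}v\leq0\qquad\text{for all }q\in A^-_\tau .
\]
This holds for every null $v\in C$, so $p\in A^+_\tau$ by (\ref{dual}) and
proposition \ref{cut}. The image of $\dev$ is open, hence lies in $\D_\tau$.

\emph{Take $v=e$.} Suppose that $\dev(y)=\dev(y')$. The integral curves through
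$y$ and $y'$ develop into the same vertical line, which meets $F$ once. So they
meet $\widetilde S$ at the same point, and they coincide. Since $\dev$ is
injective on each integral curve, $y=y'$.

As $\dev$ is injective, the holonomy is faithful, and we obtain an isometric
embedding $Y\to Y_\tau$. It carries $S$ onto $F/\Gamma_\tau$, which is a Cauchy
surface by corollary \ref{cocompact}. Lemma \ref{flow} gives $S\cong M$ and
$Y\cong\R\times M$. (If $S$ is only $\mathrm C^1$, recall that
$\mathrm C^1$-diffeomorphic smooth manifolds are smoothly diffeomorphic.)
\end{proof}

\begin{cor}\label{unique}
The spacetime $Y_\tau$ is maximal. Every maximal future complete structure on
$\R\times M$ with holonomy $\rho_\tau$ defines the point $[Y_\tau]$ of
$\Teich$. In particular this point depends only on $[\tau]$.
\end{cor}
\begin{proof}
Notice first that $x_0$ is bounded above on $\D^-_\tau$, by the past version of
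proposition \ref{cut}. So $\D^-_\tau$ does not contain $\D_\tau$, and
$Y^-_\tau$ is not future complete.

Let $j:Y_\tau\to Y$ be a Cauchy embedding. By lemma \ref{flow}, $Y$ has a
compact spacelike Cauchy surface and $j$ is a homotopy equivalence. Lift $j$ to
$\tilde\jmath:\D_\tau\to\widetilde Y$, and choose the developing map of $Y$ for
which $\dev\circ\tilde\jmath$ is the identity. Its holonomy group is
$\Gamma_\tau$. By theorem \ref{embedding} it is injective and its image lies in
$\D_\tau$. Hence $\tilde\jmath$ and $j$ are onto.

Now let $Y$ be a maximal future complete structure with holonomy $\rho_\tau$.
The embedding of theorem \ref{embedding} is onto, so its target is $Y_\tau$. As
a diffeomorphism of $\R\times M$, it has a lift to $\R\times\Hyp$ which commutes
with $\Gamma$. The geodesic homotopy from this lift to the identity descends to
$\R\times M$.
\end{proof}

\section{A Smooth Family of Developing Maps}\label{family}

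Only property 6 remains. We obtain it by applying lemma \ref{flow} to all the
domains at once. Fix a bounded open set $U\subset Z^1$ and maps $G^\pm$ as in
proposition \ref{surfaces}. The group $\Gamma$ acts by
$\gamma(\tau,p)=(\tau,\gamma_\tau p)$ on
\[
 \mathcal E=\{(\tau,p):\ \tau\in U,\ p\in\D_\tau\}\subset Z^1\times\Mink .
\]

\begin{lemma}
The set $\mathcal E$ is open, and the action is free and properly
discontinuous.
\end{lemma}
\begin{proof}
Since $\gamma_\tau p$ is linear in $(\tau,p)$, the set
$\mathcal A=\{(\tau,p):p\in A^+_\tau\}$ is convex. Let $p\in\D_\tau$. If
$(\tau,p)$ were not interior to $\mathcal A$, some nonzero linear form would
attain its maximum on $\mathcal A$ there. The form would vanish on
$\{0\}\times\Mink$, because $p$ is interior to $A^+_\tau$. It would then vanish
identically, because $\mathcal A$ projects onto $Z^1$. So $\mathcal E$ is the
part of the interior of $\mathcal A$ lying over $U$.

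Let $K\subset\mathcal E$ be compact. Choose $\varepsilon>0$ such that
$p-\varepsilon e\in\D_\tau$ for all $(\tau,p)\in K$. Proposition \ref{cut}
gives $\gamma_\tau(p-\varepsilon e)\in G^-_\tau(e)+C$, so
\[
 x_0(\gamma_\tau p)\geq x_0(G^-_\tau(e))+\varepsilon\,x_0(\gamma e).
\]
The right side tends to $+\infty$, uniformly on $K$, as $\gamma$ leaves every
finite set. So the action is properly discontinuous. It is free on each
$\D_\tau$, as we saw in section \ref{time}.
\end{proof}

\begin{teo}\label{smooth}
There is a smooth map $\dev:U\times\R\times\Hyp\to\Mink$ such that each
$\dev(\tau,\cdot,\cdot)$ is a $\rho_\tau$-equivariant diffeomorphism onto
$\D_\tau$.
\end{teo}
\begin{proof}
The submersion $\mathcal E/\Gamma\to U$ has fibres $Y_\tau$. Using a partition
of unity, choose a smooth vector field which is tangent to the fibres and
future timelike. Make it complete as in lemma \ref{flow}, and let $\Phi_t$ be
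the flow of its lift to $\mathcal E$. Define $\dev$ by
\[
 \Phi_t\big(\tau,G^+_\tau(x)\big)=\big(\tau,\dev(\tau,t,x)\big).
\]
This map is smooth and equivariant. By corollary \ref{cocompact},
$G^+_\tau(\Hyp)$ is a Cauchy surface of $\D_\tau$, so lemma \ref{flow} applies
for each $\tau$.
\end{proof}

Pulling back the Minkowski metric gives structures on $\R\times M$ which depend
smoothly on $\tau\in U$. By corollary \ref{unique} they represent $[Y_\tau]$.
Since $U$ is arbitrary, $\tau\mapsto[Y_\tau]$ is continuous on $Z^1$, and hence
on its quotient $\mathrm H^1(\Gamma,\R^{n+1})$. It is a section of the holonomy
map because $Y_\tau$ has holonomy $\rho_\tau$. This proves property 6, and
theorem \ref{main} follows. \qed

\section{Conclusions}

The dynamics of $\Gamma$ entered at two places: one hyperbolic element in lemma
\ref{barrier}, and the fullness of the limit set in proposition \ref{cut}.
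Applied to the hypersurfaces $G_{\tau,s}(\Hyp)$, these two statements give the
existence of the models. Applied to the Cauchy surface of an arbitrary
spacetime, they give the embedding theorem. By uniqueness, our domains coincide
with those of Mess, Bonsante and Barbot. We have thus also shown that \emph{the
closure of their future domain consists exactly of the points whose orbit is
bounded below in time}. The further results of \cite{Bon}, on the asymptotic
behaviour of the level surfaces and on geodesic stratifications, are separate
statements and have not been considered here.

\end{document}
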